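\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dalg}{\mathcal{D}_{\mathrm{alg}}}
\newcommand{\Dc}{\mathcal{D}_{c}}

\newcommand{\heading}[1]{\bigskip\stepcounter{section}%
\begin{center}{\large\bf\boldmath \thesection. #1}\end{center}}

\begin{document}

\title{\bf\boldmath Evolution towards $\boxplus$-infinite divisibility
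as a shear, and free Brownian motion for $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belinschi and Nica proved that the transformations
\[
\bB_t(\mu)=\bigl(\mu^{\boxplus(1+t)}\bigr)^{\uplus(1/(1+t))},
\qquad t\geq0,
\]
form a semigroup on distributions of non-commuting $k$-tuples, and that
a certain map $\Phi$ carries free Brownian motion to this semigroup:
$\Phi(\nu\boxplus\gamma_t)=\bB_t(\Phi(\nu))$. We give a short proof. A
distribution is encoded by a set of pairs $(a,h)$ of formal power
series, and $\bB_t$ acts on this set as the shear
$(a,h)\mapsto(a+th,h)$. Both assertions are read off from this fact.

We also prove the accompanying statements: $\bB_t$ respects free
multiplicative convolution, $\bB_t$ and $\Phi$ preserve
$C^*$-distributions, and $\bB_1$ is the Boolean Bercovici--Pata
bijection onto the $\boxplus$-infinitely divisible ones.
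\end{abstract}

\heading{Introduction}

{\bf 1.1 Review of past work.}
Fix a positive integer $k$. Let $\Dalg(k)$ be the set of joint
distributions of $k$-tuples in non-commutative probability spaces, and
let $\Dc(k)$ be the subset coming from selfadjoint $k$-tuples in
$C^*$-probability spaces. Using powers for the free convolution
$\boxplus$ and the Boolean convolution $\uplus$, Belinschi and Nica
defined
\begin{equation}\label{eq:Bt}
\bB_t(\mu)=\bigl(\mu^{\boxplus(1+t)}\bigr)^{\uplus(1/(1+t))},
\qquad t\geq0,
\end{equation}
first for measures on $\bR$ \cite{BN07} and then on $\Dalg(k)$
\cite{BN09}. They also defined $\Phi:\Dalg(k)\to\Dalg(k)$ by
\begin{equation}\label{eq:Phi}
\eta_{\Phi(\nu)}=\sum_{i=1}^k z_i\,(1+M_\nu)\,z_i .
\end{equation}
(The moment series $M$, the $\eta$-series and the $R$-transform are
recalled in Section 2.) Write $\gamma_t$ for the distribution of $k$
free centered semicircular elements of variance $t$, so that
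$t\mapsto\nu\boxplus\gamma_t$ is the free Brownian motion started at
$\nu$. Theorems 4.11 and 6.2 and Section 7 of \cite{BN09}, which rely
in part on \cite{BN06}, give the following.

\begin{itemize}
\item[(A)] On $\Dalg(k)$ one has $\bB_s\circ\bB_t=\bB_{s+t}$ for
$s,t\geq0$. Moreover $\bB_1$ is the Boolean Bercovici--Pata bijection,
that is, $R_{\bB_1(\mu)}=\eta_\mu$.
\item[(B)] $\Phi(\nu\boxplus\gamma_t)=\bB_t(\Phi(\nu))$ for
$\nu\in\Dalg(k)$ and $t>0$.
\item[(C)] $\bB_t(\mu\boxtimes\nu)=\bB_t(\mu)\boxtimes\bB_t(\nu)$ for
$\mu,\nu\in\Dalg(k)$ and $t\geq0$.
\item[(D)] $\Phi$ and all the $\bB_t$ map $\Dc(k)$ into itself, and
$\bB_1$ maps $\Dc(k)$ bijectively onto the set of
$\boxplus$-infinitely divisible distributions in $\Dc(k)$.
\end{itemize}

The central statement is (B). Its proof in \cite{BN09} expands both
sides over non-crossing partitions and matches the terms by a bijection.
Anshelevich \cite{A10} extended it to algebras with two states, with one
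combinatorial proof and one using operator models. Nica \cite{N09}
deduced it from cumulant formulas for subordination distributions.
Operator-valued versions were obtained in \cite{ABFN13} by means of
partitions, and by Liu \cite{L21} by means of Hilbert module
constructions, subordination convolution and fully matricial functions.
The semigroup has also been treated with shuffle algebras \cite{EP19}.
Statement (C) rests on a formula from \cite{BN06} for the Boolean
cumulants of products of free variables; later proofs of that formula
\cite{FMNS20,CENPW23} again use non-crossing partitions.

\medskip

{\bf 1.2 Description of results of this paper.}
We prove (A)--(D) in full. For a series $f$ in $z_1,\dots,z_k$ without
constant term, let $f[b]$ be the result of inserting the series $b$
between every two adjacent letters of every monomial of $f$. To a
distribution $\mu$ we attach the set of pairs
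\[
\Gamma_\mu=\bigl\{(a,\ \eta_\mu[a^{-1}])\bigr\}
=\bigl\{(b^{-1}+R_\mu[b],\ R_\mu[b])\bigr\},
\]
where $a$ and $b$ run through the series with constant term $1$. The
equality of these two sets is a restatement of the equation defining
$R_\mu$. The first description is adapted to $\uplus$ and the second to
$\boxplus$. Together they show that $\bB_t$ acts by
$(a,h)\mapsto(a+th,h)$, which gives (A). Since
\[
\Gamma_{\Phi(\nu)}=\bigl\{(b^{-1}+R_\nu[b],\ R_{\gamma_1}[b])\bigr\},
\]
replacing $\nu$ by $\nu\boxplus\gamma_t$ performs the same shear, which
gives (B).

Thus (A) and (B) need one lemma, Lemma \ref{lem:key}, whose proof is a
substitution. No partitions, subordination functions, operator models
or analytic arguments enter. For (C) we describe
$\Gamma_{\mu\boxtimes\nu}$ by a system of equations which the shear
preserves. For (D) we use a Schur complement and a limit.

\medskip

{\bf 1.3 Further remarks.}
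The ingredients have known sources. Lemma \ref{lem:key} is a formal
version of Voiculescu's relation between the operator-valued Cauchy
transform and $R$-transform \cite{V95}. Series of the form $f[b]$ appear
in \cite{A10,N09}, and for $k=1$ our formula for $\Gamma_{\Phi(\nu)}$
corresponds to an identity for $F$-transforms in \cite{A15}. The shear
is the flow along the characteristics of the Burgers equation, which was
linked to free Brownian motion in \cite{V86} and to $\bB_t$ in
\cite{BN07,ABFN13}. The closest earlier arguments are the one-variable
proof in \cite{BN07}, which identifies two subordination functions with
each other, and the partition-free treatment in \cite{L21}. What we add
is the use of the whole set $\Gamma_\mu$ in a formal setting. There the
convolution powers are linear maps, and no auxiliary function has to be
constructed.

The system in Section 5 is a $k$-variable form of the subordination
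equations for $\boxtimes$ (compare \cite{BB07,LS19}). We verify it by
centering resolvents, a device going back to Haagerup \cite{H97}; see
also \cite{D06}. The operator model for $\Phi$ in Section 6 is the one
from \cite{BN09}. The Schur complement formula used to check it is
standard, and is used in this context in \cite{L21}. The description of
the range of $\bB_1$ is due to \cite{BP99} for $k=1$ and to \cite{BN06}
in general.

No result of \cite{BN06,BN07,BN09} is assumed. From free probability we
quote only the textbook facts in Remark \ref{rem:transforms} and, for
(D), the compression theorem of Nica and Speicher (Remark
\ref{rem:NS}), which \cite{BN09} also quotes.

Section 2 fixes notation and Section 3 introduces $\Gamma_\mu$.
Statements (A) and (B) are proved in Section 4, (C) in Section 5, and
(D) in Section 6.

\heading{Power series and transforms on $\Dalg(k)$}

\begin{notation}\label{not:series}
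$1^o$ Let $\cS=\bC\langle\langle z_1,\dots,z_k\rangle\rangle$, let
$\cS_0$ be the ideal of series without constant term, and let
$\cU=1+\cS_0$, a group under multiplication. We write $f=\sum_wf_wz_w$,
where $w=(i_1,\dots,i_n)$ runs through words, $z_w=z_{i_1}\cdots z_{i_n}$
and $|w|=n$.

$2^o$ For $u=(u_1,\dots,u_k)\in\cS_0^k$, the substitution
$f\mapsto f(u)$ is a unital algebra homomorphism of $\cS$. We abbreviate
$ub=(u_1b,\dots,u_kb)$, $bu=(bu_1,\dots,bu_k)$ and $z=(z_1,\dots,z_k)$.

$3^o$ For $f\in\cS_0$ and $b\in\cU$ put
\[
f[b]:=f(zb)\,b^{-1}
=\sum_{n\geq1}\ \sum_{i_1,\dots,i_n}f_{(i_1,\dots,i_n)}\,
z_{i_1}\,b\,z_{i_2}\,b\cdots b\,z_{i_n}\in\cS_0 .
\]
This is linear in $f$, and $f[1]=f$.
\end{notation}

\begin{remark}\label{rem:rec}
(Recursions.) Call an equation $x=\Theta(x)$, for a series or a tuple of
series $x$, a {\em recursion} if for every $n\geq0$ the coefficients of
degree $n$ of $\Theta(x)$ depend only on the coefficients of degree $<n$
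of $x$. Such an equation prescribes $x$ one degree at a time. It
therefore has exactly one solution, which is the coefficientwise limit
of the iterates of $\Theta$.
\end{remark}

\begin{remark}\label{rem:transforms}
(Review of transforms; see \cite{NS06}, Lectures 11 and 16.)

$1^o$ An element of $\Dalg(k)$ is a linear functional $\mu$ on
$\bC\langle X_1,\dots,X_k\rangle$ with $\mu(1)=1$. Its moment series is
$M_\mu=\sum_{|w|\geq1}\mu(X_w)z_w$. The series $\eta_\mu,R_\mu\in\cS_0$
are defined by
\begin{equation}\label{eq:def}
\eta_\mu=1-(1+M_\mu)^{-1},\qquad R_\mu\bigl(z(1+M_\mu)\bigr)=M_\mu .
\end{equation}
Both $\mu\mapsto\eta_\mu$ and $\mu\mapsto R_\mu$ are bijections from
$\Dalg(k)$ onto $\cS_0$.

$2^o$ One has $R_{\mu\boxplus\nu}=R_\mu+R_\nu$ and
$R_{\gamma_t}=t(z_1^2+\dots+z_k^2)$.

$3^o$ For $p>0$, convolution powers are defined by
$R_{\mu^{\boxplus p}}=pR_\mu$ and $\eta_{\mu^{\uplus p}}=p\eta_\mu$. So
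(\ref{eq:Bt}) defines a bijection of $\Dalg(k)$, and (\ref{eq:Phi})
defines a map of $\Dalg(k)$ into itself.
\end{remark}

\heading{The graph $\Gamma_\mu$, and its two descriptions}

\begin{definition}\label{def:graph}
For $\mu\in\Dalg(k)$ and $a\in\cU$ put
\[
G_\mu(a):=a^{-1}\bigl(1+M_\mu(za^{-1})\bigr)\in\cU .
\]
The {\em graph} of $\mu$ is
\begin{equation}\label{eq:graph1}
\Gamma_\mu:=\bigl\{(a,\ \eta_\mu[a^{-1}])\mid a\in\cU\bigr\}
\subseteq\cU\times\cS_0 .
\end{equation}
Its only point with first coordinate $1$ is $(1,\eta_\mu)$. Hence
$\Gamma_\mu\subseteq\Gamma_\nu$ implies $\mu=\nu$.
\end{definition}

\begin{lemma}\label{lem:key}
For $\mu\in\Dalg(k)$ and $a,b\in\cU$ we have
\begin{gather}
\eta_\mu[a^{-1}]=a-G_\mu(a)^{-1},\label{eq:etaG}\\
b=G_\mu(a)\iff a=b^{-1}+R_\mu[b].\label{eq:RG}
\end{gather}
Consequently
\begin{equation}\label{eq:graph2}
\Gamma_\mu=\bigl\{(b^{-1}+R_\mu[b],\ R_\mu[b])\mid b\in\cU\bigr\}.
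\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Put $g=G_\mu(a)$, so that $1+M_\mu(za^{-1})=ag$. Substituting $za^{-1}$
for $z$ in (\ref{eq:def}) gives
\[
\eta_\mu(za^{-1})=1-g^{-1}a^{-1},\qquad R_\mu(zg)=ag-1 .
\]
Multiply on the right by $a$ and by $g^{-1}$, respectively. We get
(\ref{eq:etaG}) and $R_\mu[g]=a-g^{-1}$. So $g$ solves the equation
$b=(a-R_\mu[b])^{-1}$. This is a recursion in $b$, hence $g$ is its only
solution, and (\ref{eq:RG}) follows. Finally, (\ref{eq:graph2}) is
(\ref{eq:graph1}) written in the parameter $b=G_\mu(a)$.
\hfill$\square$

\heading{The transformations $\bB_t$ and the free Brownian motion}

\begin{proposition}\label{prop:shear}
Let $S_t(a,h):=(a+th,h)$. Then $\Gamma_{\bB_t(\mu)}=S_t(\Gamma_\mu)$ for
all $\mu\in\Dalg(k)$ and $t\geq0$.
\end{proposition}

\noindent{\bf Proof.}
By (\ref{eq:graph2}), the graph of $\mu^{\boxplus(1+t)}$ consists of the
points
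\[
\bigl(b^{-1}+(1+t)R_\mu[b],\ (1+t)R_\mu[b]\bigr),\qquad b\in\cU .
\]
By (\ref{eq:graph1}), the Boolean power $1/(1+t)$ divides the second
coordinate by $1+t$. The result is
$S_t\bigl(b^{-1}+R_\mu[b],\,R_\mu[b]\bigr)$.
\hfill$\square$

\begin{corollary}\label{cor:A}
For $s,t\geq0$ and $\mu\in\Dalg(k)$ we have
$\bB_s(\bB_t(\mu))=\bB_{s+t}(\mu)$ and $R_{\bB_1(\mu)}=\eta_\mu$.
\end{corollary}

\noindent{\bf Proof.}
The first assertion holds because $S_s\circ S_t=S_{s+t}$. For the
second, put $a=b^{-1}$ in (\ref{eq:graph1}). Then $S_1(\Gamma_\mu)$
consists of the points $(b^{-1}+\eta_\mu[b],\,\eta_\mu[b])$. By
(\ref{eq:graph2}), this is the graph of the distribution whose
$R$-transform is $\eta_\mu$.
\hfill$\square$

\begin{theorem}\label{thm:B}
For every $\nu\in\Dalg(k)$ and $t>0$ we have
\[
\Phi(\nu\boxplus\gamma_t)=\bB_t(\Phi(\nu)).
\]
\end{theorem}

\noindent{\bf Proof.}
Let $\sigma=z_1^2+\dots+z_k^2$. By (\ref{eq:Phi}),
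\[
\eta_{\Phi(\nu)}[a^{-1}]
=\sum_iz_i\,a^{-1}\bigl(1+M_\nu(za^{-1})\bigr)\,z_i=\sigma[G_\nu(a)] .
\]
In the parameter $b=G_\nu(a)$ we thus have, by (\ref{eq:RG}),
\[
\Gamma_{\Phi(\nu)}
=\bigl\{(b^{-1}+R_\nu[b],\ \sigma[b])\mid b\in\cU\bigr\}.
\]
Replacing $\nu$ by $\nu\boxplus\gamma_t$ adds $t\sigma$ to $R_\nu$, so it
adds $t$ times the second coordinate to the first. Hence
$\Gamma_{\Phi(\nu\boxplus\gamma_t)}=S_t(\Gamma_{\Phi(\nu)})
=\Gamma_{\bB_t(\Phi(\nu))}$.
\hfill$\square$

\begin{remark}
Two related results follow in the same way. Neither is used below.

$1^o$ The powers $\boxplus p$ and $\uplus q$ act on graphs by
$(a,h)\mapsto(a+(p-1)h,\,ph)$ and $(a,h)\mapsto(a,qh)$. Composing these
maps in both orders shows that
$(\mu^{\boxplus p})^{\uplus q}=(\mu^{\uplus q'})^{\boxplus p'}$ when
$q'=1-p+pq>0$ and $p'=pq/q'$. This is Proposition 4.2 of \cite{BN09}.

$2^o$ Anshelevich's map $\Phi[\rho,\nu]$ from \cite{A10} has
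$\eta$-series $R_\rho[1+M_\nu]$. The proof of Theorem \ref{thm:B}, with
$R_\rho$ in place of $\sigma$, gives his identity
$\Phi[\rho,\nu\boxplus\rho^{\boxplus t}]=\bB_t(\Phi[\rho,\nu])$.
\end{remark}

\heading{Relation between $\bB_t$ and free multiplicative convolution}

Let $x_1,\dots,x_k$ and $y_1,\dots,y_k$ be $k$-tuples in a
non-commutative probability space $(\cA,\varphi)$, with distributions
$\mu$ and $\nu$. Suppose that the unital algebras $\cA_x$ and $\cA_y$
which they generate are free: $\varphi$ vanishes on every product of
centered elements taken alternately from $\cA_x$ and $\cA_y$. By
definition, $\mu\boxtimes\nu$ is the distribution of
$x_1y_1,\dots,x_ky_k$.

\begin{notation}\label{not:system}
$1^o$ Sorting monomials by their last or first letter, we write
$f\in\cS_0$ uniquely as $f=\sum_jf^{(j)}z_j=\sum_jz_jf_{(j)}$, with
$f^{(j)},f_{(j)}\in\cS$.

$2^o$ Given $a\in\cU$, consider the following system for
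$P_1,\dots,P_k,Q_1,\dots,Q_k\in\cS$:
\begin{equation}\label{eq:system}
Q_j=(\eta_\mu)^{(j)}(ua^{-1}),\qquad P_j=(\eta_\nu)_{(j)}(a^{-1}v),
\end{equation}
where $u_j:=z_jP_j$ and $v_j:=Q_jz_j$. It is a recursion, so it has a
unique solution. Put $h:=\sum_jQ_jz_jP_j$. Since
$h=\sum_jQ_ju_j=\sum_jv_jP_j$, we have
\begin{equation}\label{eq:h}
\eta_\mu(ua^{-1})=ha^{-1},\qquad\eta_\nu(a^{-1}v)=a^{-1}h .
\end{equation}
\end{notation}

\begin{lemma}\label{lem:product}
With this notation, $(a,h)\in\Gamma_{\mu\boxtimes\nu}$.
\end{lemma}

\noindent{\bf Proof.}
We work in $\cA\langle\langle z_1,\dots,z_k\rangle\rangle$, where the
$z_j$ commute with $\cA$, and we apply $\varphi$ coefficientwise. Put
\[
L=a-\sum_jz_jx_jy_j,\qquad g=(a-h)^{-1}.
\]
Expanding $L^{-1}$ in a geometric series gives
$\varphi(L^{-1})=G_{\mu\boxtimes\nu}(a)$. By (\ref{eq:etaG}), we must
show that $\varphi(L^{-1})=g$.

Consider the resolvents
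\begin{align*}
A&:=\Bigl(a-\sum_ju_jx_j\Bigr)^{-1}
=a^{-1}\Bigl(1-\sum_ju_ja^{-1}x_j\Bigr)^{-1},\\
B&:=\Bigl(a-\sum_jv_jy_j\Bigr)^{-1}
=\Bigl(1-\sum_ja^{-1}v_jy_j\Bigr)^{-1}a^{-1}.
\end{align*}
From $1+M_\mu=(1-\eta_\mu)^{-1}$ and (\ref{eq:h}) we get
$\varphi(A)=a^{-1}(1+M_\mu(ua^{-1}))=g$. From
$M_\mu=(1+M_\mu)\eta_\mu$ we get
$(M_\mu)^{(j)}=(1+M_\mu)(\eta_\mu)^{(j)}$, and so
\[
\varphi(Ax_j)=a^{-1}(M_\mu)^{(j)}(ua^{-1})=gQ_j .
\]
Symmetrically, $\varphi(B)=g$ and $\varphi(y_jB)=P_jg$. Thus $A-g$ and
$A(x_j-Q_j)$ have centered coefficients in $\cA_x$, while $B-g$ and
$(y_j-P_j)B$ have centered coefficients in $\cA_y$.

Multiplying out the last sum shows that
\[
L=A^{-1}+B^{-1}-g^{-1}-\sum_j(x_j-Q_j)\,z_j\,(y_j-P_j).
\]
Hence $ALB=g-W$, where
\[
W=(A-g)\,g^{-1}(B-g)+\sum_jA(x_j-Q_j)\,z_j\,(y_j-P_j)B .
\]
The series $W$ has no constant term, so
\[
L^{-1}=B(g-W)^{-1}A=\sum_{n\geq0}B\,g^{-1}(Wg^{-1})^n\,A .
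\]
Each coefficient of $W$ is a sum of products of a centered element of
$\cA_x$ by a centered element of $\cA_y$, in this order. Write
$B=g+(B-g)$ and $A=g+(A-g)$ at the two ends of each summand. Apart from
the term $gg^{-1}g$ with $n=0$, every resulting term has coefficients
which are sums of alternating products of centered elements. Freeness
gives $\varphi(L^{-1})=g$.
\hfill$\square$

\begin{theorem}\label{thm:C}
For $\mu,\nu\in\Dalg(k)$ and $t\geq0$ we have
$\bB_t(\mu\boxtimes\nu)=\bB_t(\mu)\boxtimes\bB_t(\nu)$.
\end{theorem}

\noindent{\bf Proof.}
Write $\mu_t=\bB_t(\mu)$ and $\nu_t=\bB_t(\nu)$. Proposition
\ref{prop:shear}, applied to the point $(1,\eta_\mu)$, gives
$\eta_\mu=\eta_{\mu_t}[(1+t\eta_\mu)^{-1}]$, and likewise for $\nu$. For
any $f\in\cS_0$ and $b\in\cU$ we have $f[b]^{(j)}=f^{(j)}(zb)$ and
$f[b]_{(j)}=f_{(j)}(bz)$. Therefore
\[
(\eta_\mu)^{(j)}=(\eta_{\mu_t})^{(j)}\bigl(z(1+t\eta_\mu)^{-1}\bigr),
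\qquad
(\eta_\nu)_{(j)}=(\eta_{\nu_t})_{(j)}\bigl((1+t\eta_\nu)^{-1}z\bigr).
\]
Fix $a\in\cU$ and use Notation \ref{not:system}. Substitute $ua^{-1}$
for $z$ in the first equality, and $a^{-1}v$ in the second. By
(\ref{eq:system}) and (\ref{eq:h}) we obtain
\[
Q_j=(\eta_{\mu_t})^{(j)}\bigl(u(a+th)^{-1}\bigr),\qquad
P_j=(\eta_{\nu_t})_{(j)}\bigl((a+th)^{-1}v\bigr).
\]
So the same $P_j,Q_j$ solve the system for $\mu_t,\nu_t$ at $a+th$.
Lemma \ref{lem:product} now shows that $(a,h)$ is the point of
$\Gamma_{\mu\boxtimes\nu}$ above $a$, and that
$(a+th,h)\in\Gamma_{\mu_t\boxtimes\nu_t}$. As $a$ was arbitrary,
\[
\Gamma_{\bB_t(\mu\boxtimes\nu)}=S_t(\Gamma_{\mu\boxtimes\nu})
\subseteq\Gamma_{\mu_t\boxtimes\nu_t},
\]
and the two distributions coincide.
\hfill$\square$

\heading{Passing to $\Dc(k)$}

\begin{remark}\label{rem:NS}
We use the following theorem of Nica and Speicher (\cite{NS96}; see also
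Lecture 14 of \cite{NS06}): {\em if $\mu\in\Dc(k)$ and $p\geq1$, then
$\mu^{\boxplus p}\in\Dc(k)$.} It is obtained by compressing with a free
projection of expectation $1/p$.
\end{remark}

\begin{proposition}\label{prop:pos}
The maps $\Phi$, $\mu\mapsto\mu^{\uplus q}$ (for $q>0$) and $\bB_t$ (for
$t\geq0$) carry $\Dc(k)$ into itself.
\end{proposition}

\noindent{\bf Proof.}
By the GNS construction, $\Dc(k)$ consists of the distributions $\mu$,
in the vector state of $1\oplus0$, of $k$-tuples
\[
Y_j=\begin{pmatrix}\alpha_j&\xi_j^*\\ \xi_j&T_j\end{pmatrix}
\quad\mbox{on }\bC\oplus\cH .
\]
Here $\cH$ is a Hilbert space, $\alpha_j\in\bR$, $\xi_j\in\cH$, and the
$T_j\in B(\cH)$ are selfadjoint. The upper left entry of
$(1-\sum_jz_jY_j)^{-1}$ is $1+M_\mu=(1-\eta_\mu)^{-1}$. The Schur
complement formula for this entry gives
\begin{equation}\label{eq:schur}
\eta_\mu=\sum_j\alpha_jz_j
+\sum_{i,j}z_i\;\xi_i^*\Bigl(1-\sum_lz_lT_l\Bigr)^{-1}\xi_j\;z_j .
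\end{equation}
Replacing $\alpha_j,\xi_j$ by $q\alpha_j,\sqrt q\,\xi_j$ multiplies this
by $q$, so $\mu^{\uplus q}\in\Dc(k)$. Together with Remark \ref{rem:NS},
this shows that $\bB_t(\mu)\in\Dc(k)$.

Now let $\nu\in\Dc(k)$ be realized by selfadjoint
$c_1,\dots,c_k\in B(\cH_0)$ and a unit vector $\xi\in\cH_0$. Take
$\cH=\cH_0^{\oplus k}$, $T_l=c_l^{\oplus k}$ and $\alpha_j=0$, and let
$\xi_j$ be the copy of $\xi$ in the $j$-th summand. Then
(\ref{eq:schur}) reads $\eta_\mu=\sum_iz_i(1+M_\nu)z_i$. So
$\Phi(\nu)=\mu\in\Dc(k)$.
\hfill$\square$

\medskip

In particular, Corollary \ref{cor:A} and Theorem \ref{thm:B} hold within
$\Dc(k)$. It remains to find the range of $\bB_1$. Recall that
$\lambda\in\Dc(k)$ is {\em $\boxplus$-infinitely divisible} when
$\lambda^{\boxplus1/N}\in\Dc(k)$ for every positive integer $N$.

\begin{theorem}\label{thm:D}
$\bB_1$ maps $\Dc(k)$ bijectively onto the set of $\boxplus$-infinitely
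divisible distributions in $\Dc(k)$.
\end{theorem}

\noindent{\bf Proof.}
We know that $\bB_1$ is injective and that $R_{\bB_1(\mu)}=\eta_\mu$. For
$\mu\in\Dc(k)$ this gives
$\bB_1(\mu)^{\boxplus1/N}=\bB_1(\mu^{\uplus1/N})\in\Dc(k)$, so
$\bB_1(\mu)$ is infinitely divisible. Conversely, let $\lambda$ be
infinitely divisible, and define $\mu\in\Dalg(k)$ by
$\eta_\mu=R_\lambda$. We must show that $\mu\in\Dc(k)$.

{\em Positivity.} Put $\lambda_N=\lambda^{\boxplus1/N}$. The equation
$M_{\lambda_N}=\frac1NR_\lambda(z(1+M_{\lambda_N}))$ shows, by induction
on the degree, that $M_{\lambda_N}\to0$ coefficientwise. By Lemma
\ref{lem:key} with $a=1$,
\[
N\eta_{\lambda_N}=R_\lambda[1+M_{\lambda_N}]\longrightarrow
R_\lambda=\eta_\mu .
\]
Thus $\mu$ is the limit in moments of the distributions
$\lambda_N^{\uplus N}\in\Dc(k)$. Hence $\mu(F^*F)\geq0$ for every
polynomial $F$.

{\em Growth.} Choose $C>0$ with $|\lambda(X_w)|\leq C^{|w|}$ for all
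$w$, and put $r=1/(6kC)$. The quantity
$\|f\|=\sum_w|f_w|\,r^{|w|}\in[0,\infty]$ is submultiplicative. By
(\ref{eq:RG}) with $b=1$, the series $R_\lambda$ solves the recursion
$f=M_\lambda(z(1+f)^{-1})$ in $\cS_0$. If $\|f\|\leq1/2$, then
$\|z_j(1+f)^{-1}\|\leq2r$, and so
\[
\|M_\lambda(z(1+f)^{-1})\|\leq\sum_{n\geq1}(2rkC)^n=1/2 .
\]
Iterating from $f=0$ gives $\|\eta_\mu\|=\|R_\lambda\|\leq1/2$. Hence
$\|M_\mu\|\leq1$, and $|\mu(X_w)|\leq r^{-|w|}$ for all $w$.

{\em Boundedness.} Fix a polynomial $F$ and an index $j$, and put
$s_n=\mu(F^*X_j^{2n}F)$. The Cauchy--Schwarz inequality gives
$s_n^2\leq s_0s_{2n}$, so $s_1\leq s_0^{1-1/n}s_n^{1/n}$ whenever $n$ is
a power of $2$. Since $s_n=O(r^{-2n})$, we get $s_1\leq r^{-2}s_0$.
Therefore each $X_j$ acts as a bounded selfadjoint operator in the GNS
representation of $\mu$, and $\mu\in\Dc(k)$.
\hfill$\square$

\end{document}
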